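\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title{\bf Blocks of defect zero and NP-completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
For every prime $p$, it is shown that deciding whether a solvable permutation group has a $p$-block of defect zero is NP-complete, already in derived length three. Unless ${\rm P}={\rm NP}$, the problems of Brauer and Feit on these blocks thus have no answer which can be tested in polynomial time. The number of such blocks of a solvable group is expressed as a sum of positive terms over chains of subgroups, and computing it is shown to be $\#$P-hard. The least defect of a block is shown to be hard to approximate.
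\end{abstract}

\section{Introduction}

Let $G$ be a finite group and $p$ a prime. By a theorem of Brauer and Nesbitt, the $p$-blocks of $G$ of defect zero correspond to the irreducible characters $\chi$ such that $p$ does not divide $|G|/\chi(1)$. Write $z_p(G)$ for their number. Brauer (\cite{Br}, Problem 19) asked for a description of $z_p(G)$ in group theoretic terms, and Feit (\cite{Fe}, Chapter IV, Problem VI) asked for necessary and sufficient conditions for $z_p(G)\neq 0$. The condition $O_p(G)=1$ is necessary, but It\^o \cite{Ito} showed that it is not sufficient, even for solvable groups.

Robinson \cite{Ro} answered Brauer's question by expressing $z_p(G)$ as the rank modulo $p$ of a matrix built from conjugacy classes and double cosets. Since this matrix can be very large, the search for conditions which can be read off from the structure of $G$ has continued. The simple groups were dealt with by Michler, Willems, and Granville and Ono (see \cite{GO}). Sufficient conditions were given by Zhang and by Fukushima (see the account in \cite{Ya}), and by Malle, Navarro and Robinson \cite{MNR}. For groups of odd order with $O_p(G)=1$ and $|G|_p=p^a$, Espuelas and Navarro \cite{EN} found a block of defect at most $a/2$. Necessary and sufficient conditions are still asked for in \cite{MNR} and \cite{Ya}.

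The questions of Brauer and Feit are informal. They acquire a precise form when $G$ is given by generating permutations, in which case its order, chief factors and Sylow subgroups can all be found in polynomial time (see \cite{KL}):
\begin{quote}
Is there a necessary and sufficient condition for $z_p(G)\ne0$ which can be tested in polynomial time? If not, is there at least a short proof of $z_p(G)\neq 0$, or of $z_p(G)=0$, whenever this is the case?
\end{quote}
In this paper, we settle this form of the problem for solvable groups, and for every prime $p$, by showing that it is NP-complete. Existence therefore always has a short proof. On the other hand, there is no polynomial time test unless ${\rm P}={\rm NP}$, and non-existence does not always have a short proof unless ${\rm NP}={\rm coNP}$. These two negative conclusions apply a fortiori to arbitrary finite groups. We know of no earlier determination of the complexity of the problem. The closest hardness result known to us is Blaha's theorem \cite{Bl} on minimum bases of permutation groups.

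Section 2 lists the results which we quote. In section 3, we count the characters of each degree of a solvable group by chains of triples of subgroups (Theorem \ref{t1}), and deduce a character free formula for $z_p(G)$. Two known reductions are combined there. The first is Clifford's correspondence over a linear character, which was iterated by Dade and Loukaki \cite{DL} and by Bakshi and Kaur \cite{BK}; we describe it by kernels as in \cite{BK}. The second is the removal of a fully ramified section, which goes back to Isaacs \cite{Is73} and Dade \cite{Da76}. In section 4, we show that the chains can be verified in polynomial time (Theorem \ref{t2}). Section 5 contains the main construction. It attaches to an instance of three dimensional matching a group whose least block defect and whose number of blocks of defect zero can be read off from the matchings (Theorem \ref{t3}). The hardness results follow in section 6 (Theorem \ref{t4}), where we also show that derived length three is the least possible. Section 7 contains two examples.

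\section{Notation and quoted results}

All groups are finite. For $N\unlhd H$ and $\vartheta\in\Irr N$, let $\Irr(H|\vartheta)$ be the set of irreducible characters of $H$ lying over $\vartheta$. Euler's function is denoted by $\phi$. We use the theorems of Clifford and Gallagher (\cite{Is}, 6.11 and 6.17) freely. We also need the following theorem of Dade and Puig, a proof of which is given by Turull \cite{Tu}.
\begin{description}
\item[(A)] Let $Q\unlhd X$, and let $R$ be an $s$-subgroup of $X$, where $s$ is a prime not dividing $|Q|$ and $QR\unlhd X$. Let $\vartheta\in\Irr Q$ be invariant in $X$, with Glauberman correspondent $\vartheta^*\in\Irr C_Q(R)$. Then the character triples $(X,Q,\vartheta)$ and $(N_X(R),C_Q(R),\vartheta^*)$ are isomorphic. In particular, $\vartheta$ extends to $X$ if $\vartheta^*$ extends to $N_X(R)$.
\end{description}

A permutation group $H\le{\rm Sym}(n)$ is always given by generators. The following tasks can be carried out in deterministic polynomial time.
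\begin{description}
\item[(B)] Finding $|H|$, $H'$ and pointwise stabilizers, and testing membership and solvability (see \cite{Se}).
\item[(C)] Finding a minimal normal subgroup of $H/Z$ for a proper normal subgroup $Z$ of $H$, and finding $C_H(E/K)$ for normal subgroups $K\le E$ of $H$ (Kantor and Luks \cite{KL}).
\item[(D)] Finding $N_H(L)$ for $L\le H$, when $H$ is solvable (Luks \cite{Lu}).
\end{description}

Let $X,Y,Z$ be disjoint sets of the same size $t$ and let $T\subseteq X\times Y\times Z$. A subset $J$ of $T$ is a \emph{matching} if no two of its members agree in any coordinate, and it is \emph{perfect} if moreover $|J|=t$. Let $\nu(T)$ be the largest size of a matching and $\mu(T)$ the number of perfect matchings. We call $T$ a \emph{matching instance} if every element of $X\cup Y\cup Z$ occurs in some triple. Nothing is lost by this assumption, since otherwise $\mu(T)=0$.
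\begin{description}
\item[(E)] Deciding whether $\nu(T)=t$ is NP-complete (Karp \cite{Ka}).
\item[(F)] There is a constant $\varepsilon_0>0$ such that it is NP-hard to distinguish $\nu(T)=t$ from $\nu(T)\le(1-\varepsilon_0)t$, even if each element occurs in at most three triples (Petrank \cite{Pe}).
\item[(G)] Counting the perfect matchings of a bipartite graph is $\#$P-hard (Valiant \cite{Va}). The same then holds for $\mu(T)$: take $Z$ to be a copy of $Y$ and replace each edge $(x,y)$ by $(x,y,y)$.
\end{description}

\section{Central triples}

Let $G$ be solvable. A \emph{central triple} of $G$ is a triple $(H,Z,K)$ of subgroups such that
$$K\le Z\le H\le G,\qquad [Z,H]\le K,\qquad Z/K \mbox{ is cyclic}.$$
Both $K$ and $Z$ are then normal in $H$. The triple is \emph{terminal} if $H=Z$. For each triple which is not terminal, fix a subgroup $E$ such that $E/Z$ is a minimal normal subgroup of $H/Z$. Any choice will do. We call $E/Z$ the \emph{factor} of the triple, and define its \emph{successors} as follows.
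\begin{description}
\item[Type I: $E'\le K$.] The successors are the triples $(I_L,E,L)$, where $L$ runs over the subgroups of $E$ with $L\cap Z=K$ and $E/L$ cyclic, and
$$I_L=\{h\in H \mid [E,h]\le L\}.$$
The \emph{degree} of such a step is $[H:I_L]$.
\item[Type II: $E'\not\le K$.] The successors are the triples $(U,Z,K)$, where $U$ runs over the subgroups of $H$ with
$$C_H(E/K)\le U,\qquad EU=H,\qquad E\cap U=Z.$$
The \emph{degree} of such a step is $[E:Z]^{1/2}$.
\end{description}
Successors are again central triples, and each step at least halves $[H:Z]$. A \emph{chain} from a central triple is a sequence $(H_i,Z_i,K_i)$, $0\le i\le l$, which begins with that triple, proceeds by successors, and ends with a terminal triple. Its degree is the product of the degrees of its steps. A \emph{chain of $G$} is a chain from $(G,1,1)$. It is a \emph{$p'$-chain} if all its factors have order prime to $p$.

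\begin{theorem}\label{t1}
Let $G$ be solvable. To a chain of $G$ ending with $(H_l,H_l,K_l)$, assign the weight
$$\frac{\phi([H_l:K_l])}{[G:H_l]}.$$
\begin{description}
\item[(i)] The number of irreducible characters of $G$ of degree $d$ is the sum of the weights of the chains of $G$ of degree $d$.
\item[(ii)] $z_p(G)$ is the sum of the weights of the $p'$-chains of $G$. In particular, $G$ has a $p$-block of defect zero if and only if it has a $p'$-chain.
\end{description}
\end{theorem}

The proof rests on one lemma for each type of step. For a central triple $(H,Z,K)$, let $\zeta$ be a linear character of $Z$ with kernel $K$. It is invariant in $H$. Let $k_d(H,Z,K)$ be the number of characters of degree $d$ in $\Irr(H|\zeta)$, which is $0$ if $d$ is not an integer. All choices of $\zeta$ are Galois conjugate, so this number does not depend on $\zeta$.

\begin{lemma}\label{l1}
If $(H,Z,K)$ is of type I, then
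$$k_d(H,Z,K)=\sum_L\frac{\phi([E:L])}{\phi([Z:K])\,[H:I_L]}\;k_{d/[H:I_L]}(I_L,E,L),$$
the sum being over its successors.
\end{lemma}
{\bf Proof.} As $E/K$ is abelian, $\Irr(E|\zeta)$ consists of the extensions $\lambda$ of $\zeta$ to $E$. The kernel $L$ of such a $\lambda$ satisfies $L\cap Z=K$, the group $E/L$ is cyclic, and the inertia group of $\lambda$ in $H$ is $I_L$.

Conversely, suppose that $L\cap Z=K$ and $E/L$ is cyclic. Then $Z/K$ embeds in $E/L$, and restriction maps the faithful linear characters of $E/L$ onto those of $Z/K$, with fibres of equal size. Hence exactly $\phi([E:L])/\phi([Z:K])$ extensions of $\zeta$ have kernel $L$.

Now $\Irr(H|\zeta)$ is the disjoint union of the sets $\Irr(H|\lambda)$, with one $\lambda$ from each $H$-orbit, and the orbit of $\lambda$ has length $[H:I_L]$. Induction is a bijection from $\Irr(I_L|\lambda)$ to $\Irr(H|\lambda)$ which multiplies degrees by $[H:I_L]$. The formula follows. $~\Box$

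\begin{lemma}\label{l2}
If $(H,Z,K)$ is of type II, then $[E:Z]=e^2$ for an integer $e$, and there are exactly $e^2$ successors $(U,Z,K)$. For each of them, $[H:U]=e^2$ and
$$k_d(H,Z,K)=k_{d/e}(U,Z,K).$$
\end{lemma}
{\bf Proof.} We may assume that $K=1$, so that $Z$ is cyclic and central in $H$, and $\zeta$ is faithful. The factor $V=E/Z$ is an irreducible $\F_qH$-module for some prime $q$. The centre of $E$ is normal in $H$, contains $Z$, and differs from $E$. It therefore equals $Z$. Thus commutation is a non-degenerate alternating form on $V$ with values in the subgroup of order $q$ of $Z$. It follows that $|V|=e^2$ for an integer $e>1$, and that $\Irr(E|\zeta)$ consists of a single character $\vartheta$, of degree $e$.

Put $C=C_H(E)$, so that $E\cap C=Z$. The automorphisms of $E$ which are trivial on both $Z$ and $V$ form a group isomorphic to ${\rm Hom}(V,Z)$. This group has order $|V|$, and so they are all inner. Hence $C_H(V)=EC$, and $EC/C\cong V$ is a self-centralizing minimal normal subgroup of $H/C$. It is a proper subgroup, because $V$ is irreducible of dimension at least $2$. In a solvable group, such a subgroup has complements, and these form one conjugacy class of core-free maximal subgroups (\cite{DH}, Chapter A, \S15). There are thus $|V|$ complements. Their preimages in $H$ are precisely the subgroups $U$ in the definition of type II.

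Fix $U$ and let $S=U/C$. This group acts on $E$ by conjugation, trivially on $Z$, and faithfully and irreducibly on $V$. We claim that $\vartheta$ extends to $E\rtimes S$. Write $E=Q\times Z_0$, where $Q$ is the Sylow $q$-subgroup of $E$ and $Z_0\le Z$. Let $R$ be a minimal normal subgroup of $S$. Since $V$ is faithful and irreducible, $C_V(R)$ is trivial, and $R$ is an $s$-group for a prime $s\ne q$. In $X=Q\rtimes S$ we therefore have
$$QR\unlhd X,\qquad C_Q(R)=Z\cap Q,\qquad N_X(R)=(Z\cap Q)\times S.$$
Every irreducible character of $Z\cap Q$ extends to $N_X(R)$. By (A), the invariant irreducible character $\vartheta_Q$ extends to $X$. As $E\rtimes S=X\times Z_0$, the claim follows.

Inflate an extension of $\vartheta$ to a character $\hat\vartheta$ of $E\rtimes U$. By Gallagher's theorem, $\xi\mapsto\hat\vartheta\xi$ is a bijection from $\Irr U$ to $\Irr(E\rtimes U|\vartheta)$. The map $(x,u)\mapsto xu$ is a homomorphism from $E\rtimes U$ onto $H$, with kernel $D=\{(z,z^{-1})\mid z\in Z\}$. Since $Z\le C$, the element $(z,z^{-1})$ acts as the scalar $\zeta(z)$ in a representation affording $\hat\vartheta$. So $D\le\ker\hat\vartheta\xi$ if and only if $\xi$ lies over $\zeta$. We obtain a bijection from $\Irr(U|\zeta)$ to $\Irr(H|\vartheta)=\Irr(H|\zeta)$ which multiplies degrees by $e$. $~\Box$
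\vspace{.3cm}

\noindent{\bf Proof of Theorem \ref{t1}.} (i) We show by induction on $[H:Z]$ that
\begin{equation}\label{e1}
k_d(H,Z,K)=\sum\frac{\phi([H_l:K_l])}{\phi([Z:K])\,[H:H_l]},
\end{equation}
where the sum is over the chains of degree $d$ from $(H,Z,K)$. For a terminal triple, both sides are $1$ if $d=1$, and $0$ otherwise. For a triple of type I, substitute the formula for the successors in Lemma \ref{l1}. For a triple of type II, Lemma \ref{l2} gives
$$k_d(H,Z,K)=\sum_U\frac{1}{[H:U]}\,k_{d/e}(U,Z,K),$$
and we substitute again. This proves eqn (\ref{e1}), and (i) is the case of $(G,1,1)$.

(ii) Consider a chain of $G$ of degree $d$. Let $a$ and $b^2$ be the products of the orders of its factors of type I and of type II, respectively. Then $|H_l|=|Z_l|=a$ and $[G:H_l]=db$. Hence $|G|/d=ab$, which is prime to $p$ exactly when the chain is a $p'$-chain. Now apply (i). $~\Box$

\section{Verification of chains}

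Fix a prime $p$. Let ${\rm DZ}_p$ denote the following problem: given generators of a solvable group $G\le{\rm Sym}(n)$, decide whether $z_p(G)\neq0$.

\begin{theorem}\label{t2}
The problem ${\rm DZ}_p$ belongs to {\rm NP}. The function $G\mapsto|G|\,z_p(G)$ on solvable permutation groups belongs to $\#${\rm P}.
\end{theorem}
{\bf Proof.} We first give each $H\le{\rm Sym}(n)$ a canonical description. For each pair $i\le j$, list the lexicographically least element of $H$ which fixes $1,\dots,i-1$ and maps $i$ to $j$, if there is one. This list has at most $n^2$ members, generates $H$, and depends only on $H$. It is found in polynomial time from the chain of pointwise stabilizers, by choosing the images of $i+1,i+2,\dots$ one after another.

For each central triple, let $E$ be the subgroup which the algorithm in (C) returns on the canonical descriptions of $H$ and $Z$. A chain of $G$ has at most $\log_2 n!$ steps, and so it has a unique description of polynomial length.

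Given an alleged $p'$-chain, we check that its descriptions are canonical, that it begins with $(G,1,1)$ and ends with a terminal triple, and that each step is correct. For a step from $(H,Z,K)$, we compute $E$, check that $p\nmid[E:Z]$, and test whether $E'\le K$.

In type I, we check that $K\le L\le E$ and that $|LZ|\,|K|=|L|\,|Z|$, which then amounts to $L\cap Z=K$. The abelian group $E/L$ is cyclic if and only if, for each prime $q\le n$, the subgroup generated by $L$ and the $q$th powers of the generators of $E$ has index at most $q$ in $E$. Every element of $I_L$ normalizes $L$. So $I_L$ is the centralizer of $E/L$ in $N_H(L)$, and it can be computed by (D) and (C).

In type II, we compute $C_H(E/K)$ by (C), and check that
$$C_H(E/K)\le U\le H,\qquad |EU|=|H|,\qquad |U|\,|E|=|H|\,|Z|.$$
As $Z\le C_H(E/K)$, these conditions are equivalent to the defining ones.

Thus $p'$-chains are recognized in polynomial time, and the first assertion follows from Theorem \ref{t1}(ii). By the same theorem, $|G|\,z_p(G)$ is the number of pairs consisting of a $p'$-chain and an integer $j$ with $1\le j\le|H_l|\,\phi([H_l:K_l])$. This bound is computable in polynomial time, since all primes dividing $|G|$ are at most $n$. The second assertion follows. $~\Box$

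\section{A construction of groups from matchings}

Fix a prime $r$ with $r\equiv1+p\pmod{p^2}$, which exists by Dirichlet's theorem, and put
$$m=(r-1)/p.$$
Then $p\nmid m$. For $p=2$, we take $r=3$, so that $m=1$.

Let $A=\F_r\rtimes\F_r^\times$ be the affine group of $\F_r$. Write $A=F\rtimes C$, where $F$ is the normal subgroup of order $rm$ and $C\le\F_r^\times$ has order $p$. Identify $A/F$ with $\F_p$. Let $\Sigma=\F_p^2$ act regularly on itself, and set
$$\Gamma=A\wr\Sigma=F^\Sigma\rtimes W,\qquad W=C\wr\Sigma.$$
The group $\Gamma$ acts faithfully on $rp^2$ points and has derived length at most $3$. Wreath products of this kind are the classical source of actions without regular orbits (see \cite{Pa}). Define a surjective homomorphism
$$\pi=(\alpha,\beta,\gamma):\Gamma\to\F_p^3$$
as follows. If $g=(a_v)_{v\in\Sigma}\,\sigma$ with $a_v\in A$ and $\sigma\in\Sigma$, then $\alpha(g)$ is the sum of the images of the $a_v$ in $A/F=\F_p$, and $(\beta(g),\gamma(g))=\sigma$.

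For a matching instance $T\subseteq X\times Y\times Z$, let $G_T$ be the subgroup of $\Gamma^T$ consisting of the elements $(g_\tau)_{\tau\in T}$ which satisfy
\begin{align}
\alpha(g_\tau)&=\alpha(g_{\tau'}) &&\mbox{if $\tau$ and $\tau'$ have the same first coordinate},\label{e2}\\
\sum_{\tau\ni y}\beta(g_\tau)&=0 &&\mbox{for each } y\in Y,\label{e3}\\
\sum_{\tau\ni z}\gamma(g_\tau)&=0 &&\mbox{for each } z\in Z.\label{e4}
\end{align}

\begin{theorem}\label{t3}
Let $T$ be a matching instance with $|X|=t$ and $|T|=N$, and let $G=G_T$.
\begin{description}
\item[(i)] $G$ is a permutation group of degree $rp^2N$ and derived length at most $3$. It has a normal $p$-complement, $O_p(G)=1$, and $|G|_p=p^{(p^2+1)N-t}$. Generators of $G$ can be computed from $T$ in polynomial time.
\item[(ii)] The least defect of a $p$-block of $G$ is $t-\nu(T)$.
\item[(iii)] $z_p(G)=m^{N-t}\mu(T)$. In particular, $z_2(G)=\mu(T)$ when $p=2$.
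\end{description}
\end{theorem}

We begin with the action of $W$ on $\Irr(F^\Sigma)$. Call $\psi\in\Irr F$ \emph{fixed} if its kernel contains the translation subgroup $\F_r$, and \emph{free} otherwise. There are $m$ fixed characters, and they are $C$-invariant because $A/\F_r$ is abelian. The free characters are induced from the non-trivial characters of $\F_r$, which $\F_r^\times$ permutes regularly. So there are $p$ free characters, and they form a single regular $C$-orbit. For $\psi=(\psi_v)_{v\in\Sigma}\in\Irr(F^\Sigma)$, let $f(\psi)$ be the number of its fixed coordinates, and $W_\psi$ its stabilizer in $W$. Let $C_v$ be the $v$th coordinate subgroup of $C^\Sigma$. Note that $\pi$ maps $C_v$ isomorphically onto $\F_p\times0\times0$.

\begin{lemma}\label{l3}
Let $\psi\in\Irr(F^\Sigma)$.
\begin{description}
\item[(i)] If $f(\psi)=0$, then $\pi$ maps $W_\psi$ isomorphically onto $0\times\F_p\times\F_p$. There are $p^{p^2}$ such characters.
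\item[(ii)] If $f(\psi)=1$, then $W_\psi=C_v$ for some $v$. There are $p^{p^2+1}m$ such characters.
\item[(iii)] If $f(\psi)\ge2$, then $W_\psi$ contains some $C_v$, and it meets $\ker\pi$ non-trivially.
\end{description}
\end{lemma}
{\bf Proof.} The group $C^\Sigma$ permutes regularly the characters with $f(\psi)=0$. Such a character with all coordinates equal has stabilizer $\Sigma$. Hence $W_\psi$ is conjugate to $\Sigma$ whenever $f(\psi)=0$, and (i) follows because $\pi$ has abelian image.

Suppose that $v$ is the only fixed coordinate of $\psi$. The image in $\Sigma$ of an element of $W_\psi$ must fix $v$, and so it is trivial. Thus $W_\psi\le C^\Sigma$, and then $W_\psi=C_v$. The number of these characters is $p^2\cdot m\cdot p^{p^2-1}$. This proves (ii).

If $v\ne w$ are fixed coordinates, then $C_v\times C_w\le W_\psi$. This subgroup has order $p^2$ and its image under $\pi$ has order $p$, which proves (iii). $~\Box$
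\vspace{.3cm}

Put $M=(F^\Sigma)^T$ and $P=G_T\cap W^T$. Then $M$ is a $p'$-group, $P$ is a $p$-group, and $G_T=M\rtimes P$. For $J\subseteq T$, let $X(J)$, $Y(J)$, $Z(J)$ be its three projections, and put
$$\delta(J)=\big(t-|X(J)|\big)+\big(|J|-|Y(J)|\big)+\big(|J|-|Z(J)|\big).$$

\begin{lemma}\label{l4}
Let $\vartheta=(\vartheta_\tau)_{\tau\in T}\in\Irr M$, and let $J=\{\tau\mid f(\vartheta_\tau)=0\}$. Then the stabilizer $P_\vartheta$ has order at least $p^{\delta(J)}$, with equality if and only if $f(\vartheta_\tau)=1$ for all $\tau\notin J$.
\end{lemma}
{\bf Proof.} We have $P_\vartheta=G_T\cap\prod_\tau W_{\vartheta_\tau}$. For $\tau\in J$, put $S_\tau=W_{\vartheta_\tau}$. For $\tau\notin J$, let $S_\tau$ be a coordinate subgroup $C_v$ contained in $W_{\vartheta_\tau}$. By Lemma \ref{l3}, applying $\pi$ in each component identifies $S=\prod_\tau S_\tau$ with the space of all families $(\alpha_\tau,\beta_\tau,\gamma_\tau)_{\tau\in T}$ such that
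$$\alpha_\tau=0\ \mbox{ for }\tau\in J,\qquad \beta_\tau=\gamma_\tau=0\ \mbox{ for }\tau\notin J.$$
We solve eqns (\ref{e2})--(\ref{e4}) in this space. By eqn (\ref{e2}), $\alpha_\tau$ depends only on the first coordinate $x$ of $\tau$. It must vanish for $x\in X(J)$ and is arbitrary for the other $x$. This gives $t-|X(J)|$ dimensions. Eqn (\ref{e3}) imposes $|Y(J)|$ conditions on the $|J|$ unknowns $\beta_\tau$, and these conditions involve disjoint non-empty sets of unknowns. This gives $|J|-|Y(J)|$ dimensions. Likewise, eqn (\ref{e4}) gives $|J|-|Z(J)|$ dimensions. Hence $|G_T\cap S|=p^{\delta(J)}$.

If $f(\vartheta_\tau)=1$ for all $\tau\notin J$, then $P_\vartheta=G_T\cap S$ by Lemma \ref{l3}(ii). If $f(\vartheta_\tau)\ge2$ for some $\tau$, take a non-trivial element of $W_{\vartheta_\tau}\cap\ker\pi$ and place it in the component $\tau$, with $1$ elsewhere. It lies in $P_\vartheta$ but not in $S$, and so the inequality is strict. $~\Box$

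\begin{lemma}\label{l5}
The least value of $\delta(J)$ is $t-\nu(T)$. Moreover, $\delta(J)=0$ if and only if $J$ is a perfect matching.
\end{lemma}
{\bf Proof.} For a matching $J$, we have $\delta(J)=t-|J|$. Now let $J$ be arbitrary. Keep one triple of $J$ for each element of $X(J)$. The quantities $|J|-|Y(J)|$ and $|J|-|Z(J)|$ do not increase when $J$ is replaced by a subset. So we can make the second coordinates distinct by discarding at most $|J|-|Y(J)|$ of the triples kept, and then make the third coordinates distinct by discarding at most $|J|-|Z(J)|$ more. What remains is a matching of size at least $t-\delta(J)$. Thus $\delta(J)\ge t-\nu(T)$, which proves the first statement.

If $\delta(J)=0$, then $t=|X(J)|\le|J|=|Y(J)|=|Z(J)|\le t$, and so $J$ is a perfect matching. The converse is clear. $~\Box$
\vspace{.3cm}

\noindent{\bf Proof of Theorem \ref{t3}.} (i) The degree and the derived length are bounded as stated because $G\le\Gamma^T$, acting on the disjoint union of $N$ sets of size $rp^2$. The group $M$ is a normal $p$-complement. As $P$ acts faithfully on $M$, we have $O_p(G)=1$. Eqns (\ref{e2})--(\ref{e4}) amount to $(N-t)+t+t$ independent linear conditions on $(\F_p^3)^T$, and $|W|=p^{p^2+2}$. This gives the order of $P$. Finally, $G$ is generated by the $N$ copies of the fixed group $\ker\pi$, together with preimages of a basis of the solution space of these equations.

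(ii) Since $M$ is a $p'$-group and $G/M$ is a $p$-group, the $p$-blocks of $G$ are the sets $\Irr(G|\vartheta)$, one for each $P$-orbit on $\Irr M$ (\cite{Na}, Theorem 9.2 and Corollary 9.6). The character $\vartheta$ extends to its inertia group $MP_\vartheta$ (\cite{Is}, Corollary 8.16). So the least $p$-part of a degree in $\Irr(G|\vartheta)$ is $[P:P_\vartheta]$, and this block has defect $\log_p|P_\vartheta|$. For every $J\subseteq T$, there is a character $\vartheta$ with $f(\vartheta_\tau)=0$ on $J$ and $f(\vartheta_\tau)=1$ off $J$. The assertion now follows from Lemmas \ref{l4} and \ref{l5}.

(iii) By the same lemmas, $P_\vartheta=1$ if and only if there is a perfect matching $J$ with $f(\vartheta_\tau)=0$ on $J$ and $f(\vartheta_\tau)=1$ off $J$. By Lemma \ref{l3}, each perfect matching accounts for
$$\big(p^{p^2}\big)^{t}\big(p^{p^2+1}m\big)^{N-t}=p^{(p^2+1)N-t}\,m^{N-t}=|P|\,m^{N-t}$$
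such characters. They lie in orbits of length $|P|$, and each orbit gives one block of defect zero. $~\Box$

\section{NP-completeness}

\begin{theorem}\label{t4}
Let $p$ be any prime.
\begin{description}
\item[(i)] ${\rm DZ}_p$ is {\rm NP}-complete.
\item[(ii)] Computing $z_p(G)$ for a solvable permutation group $G$ is $\#${\rm P}-hard, and $G\mapsto|G|\,z_p(G)$ is $\#${\rm P}-complete, under polynomial time Turing reductions.
\item[(iii)] There is a constant $\varepsilon=\varepsilon(p)>0$ such that it is {\rm NP}-hard to distinguish the solvable permutation groups having a $p$-block of defect zero from those of order divisible by $p$ in which every $p$-block has defect at least $\varepsilon\log_p|G|_p$.
\end{description}
All three statements remain true for groups of derived length at most $3$ which have a normal $p$-complement, satisfy $O_p(G)=1$, and have orbits of length bounded in terms of $p$.
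\end{theorem}
{\bf Proof.} Membership in NP and in $\#$P is Theorem \ref{t2}. By Theorem \ref{t3}(i), the map $T\mapsto G_T$ is computable in polynomial time, and $G_T$ has the properties in the last sentence. Statement (i) follows from Theorem \ref{t3}(ii) and (E), and statement (ii) from Theorem \ref{t3}(iii) and (G).

For the instances in (F), we have $N\le3t$, and so $\log_p|G_T|_p\le3(p^2+1)t$. If $\nu(T)\le(1-\varepsilon_0)t$, then every $p$-block of $G_T$ has defect at least $\varepsilon_0t$, by Theorem \ref{t3}(ii). Thus (iii) holds with $\varepsilon=\varepsilon_0/(3p^2+3)$. $~\Box$

\begin{cor}
Let $p$ be any prime. If ${\rm P}\ne{\rm NP}$, then no necessary and sufficient condition for a permutation group to have a $p$-block of defect zero can be tested in polynomial time. If ${\rm NP}\ne{\rm coNP}$, then the absence of such a block does not admit certificates of polynomial length which can be checked in polynomial time.
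\end{cor}

The following elementary fact, together with (C) applied along a chief series or the computation of $O_p(G)$ in \cite{KL}, shows that the existence problem is easy in derived length at most two.

\begin{prop}
A metabelian group $G$ has a $p$-block of defect zero if and only if $O_p(G)=1$.
\end{prop}
{\bf Proof.} The condition is necessary for every group. Assume that $O_p(G)=1$. Then the abelian group $G'$ has order prime to $p$. So $G$ has a normal $p$-complement $M\ge G'$ and an abelian Sylow $p$-subgroup $P$. By coprime action, an element of $P$ which centralizes $V=G'/\Phi(G')$ centralizes $G'$. It also centralizes $M/G'$, and hence $M$. It is therefore central in $G$, and so it is trivial.

Thus $P$ acts faithfully on $\Irr V$, which is a direct product of irreducible $P$-modules. Take $\lambda\in\Irr V$ with a non-trivial component in each of them. As $P$ is abelian, an element fixing such a component acts trivially on the module containing it. Hence $P_\lambda=1$. The inertia group of $\lambda$ contains $G'$, so it is normal in $G$, and it is therefore a $p'$-group. Every character in $\Irr(G|\lambda)$ then has defect zero. $~\Box$

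\begin{remark}\rm
The groups $G_T$ have even order. Lemma \ref{l3}(i) depends on the transitivity of $\F_r^\times$ on the non-trivial characters of $\F_r$, and a group of odd order cannot act in this way. We do not know whether ${\rm DZ}_p$ remains NP-hard for groups of odd order.
\end{remark}

\section{Examples}

\subsection{Example 1}
Let $G={\rm SL}_2(3)$, with centre $Z$ and quaternion normal subgroup $Q$. The successors of $(G,1,1)$ are $(G,Z,Z)$ and $(G,Z,1)$, and both have factor $Q/Z$.

The triple $(G,Z,Z)$ is of type I. Three of its successors are the terminal triples $(Q,Q,L)$ with $L$ cyclic of order $4$. They give three chains of degree $3$, each of weight $1/3$. Its remaining successor $(G,Q,Q)$ leads to $(G,G,G)$ and $(G,G,Q)$. These give chains of degree $1$ and weights $1$ and $2$.

The triple $(G,Z,1)$ is of type II. Its successors are $(U,Z,1)$, where $U$ is one of the four cyclic subgroups of order $6$. Each leads to the triples $(U,U,L)$ with $|L|=1$ and $|L|=3$. These give chains of degree $2$ and weights $1/2$ and $1/4$.

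By Theorem \ref{t1}, there are $3$, $3$ and $1$ irreducible characters of degrees $1$, $2$ and $3$, respectively. The $3'$-chains are the three chains of degree $3$, and so $z_3(G)=1$.

\subsection{Example 2}
Let $p=2$, so that $\Gamma=S_3\wr\F_2^2$ acts on $12$ points. Let $X$, $Y$, $Z$ be copies of $\{1,2\}$, and let
$$T=\{(1,1,1),\ (2,1,2),\ (1,2,2)\}.$$
Any two of these triples agree in some coordinate, and so $\nu(T)=1$. The group $G_T$ has degree $36$ and order $2^{13}3^{12}$. Although $O_2(G_T)=1$, the least defect of its $2$-blocks is $1$.

Adjoining the triple $(2,2,2)$ gives an instance $T'$ with exactly one perfect matching. The group $G_{T'}$ has degree $48$ and order $2^{18}3^{16}$. It has exactly one $2$-block of defect zero, whose character has degree $2^{18}$.

\end{document}
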